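\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\res}{{\upharpoonright}}

\title{Saturated models for nonstandard analysis, without ultrafilters}
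\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{nonstandard analysis, saturation, ultrafilters, dependent choice, conservativity, Loeb measure}

\begin{document}

\begin{abstract}
In this paper we show that nonstandard analysis can be done in a two-valued, countably saturated model without any ultrafilter or nonmeasurable set.
We prove that the statement ``every consistent countable theory has a countably saturated model'' is conservative over $\ZF$, and over $\ZF+\DC$, for all sentences of higher-order arithmetic.
These models provide Idealization over the natural numbers, Standardization for arbitrary properties, and Transfer for countably many standard parameters at a time.
In particular, we obtain an analogue of Solovay's theorem for Loeb measure: relative to an inaccessible cardinal, it is consistent that every subset of a hyperfinite set is Loeb measurable.
We then determine the limits of the construction. The existence of the models is not provable in $\ZF+\DC$. Selecting a hyperreal infinitely close to each real does produce a nonmeasurable set, although selecting nonstandard codes for all reals still does not produce a free ultrafilter on $\N$.
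\end{abstract}

\maketitle

\section{Introduction}

In this paper we ask what it costs, in terms of nonconstructive principles, to have an actual model for nonstandard analysis. By this we mean a set with an ordinary two-valued satisfaction relation, which is countably saturated, and whose external subsets can be formed freely.

Since Robinson \cite{Rob66}, such models have been obtained from ultrafilters or from the compactness theorem for uncountable languages. If Transfer is required for all sets of natural numbers simultaneously, this cannot be avoided, because a nonstandard integer $\nu$ determines the free ultrafilter $\{A\subseteq\N:\nu\in{}^*\!A\}$. By a theorem of Sierpi\'nski \cite{Sie38}, it then determines a nonmeasurable set. This observation underlies Connes' well-known objection to infinitesimals (see \cite{KKM13}).

The existing ways around the ultrafilter give up the model. Moerdijk \cite{Moe95} uses sheaf semantics. Van den Berg, Briseid and Safarik \cite{BBS12} use functional interpretations. Hrbacek and Katz \cite{HK21} weaken the Standardization axiom of Nelson \cite{Nel77} and obtain theories that are conservative over $\ZF$ and over $\ZF+\DC$, where $\DC$ is the principle of Dependent Choice. Our starting point is the work of Dinis and Miquey \cite{DM23}, who give a computational reading of the ultrapower construction of \cite{LR75}. Their interpretation accounts for the product, but it is no longer compositional once the quotient by an ultrafilter is taken. They also obtain only a restricted form of Standardization, and point out that the usual justification of the unrestricted form relies on the Axiom of Choice. It is then natural to ask whether the passage to a two-valued saturated model needs an ultrafilter, a nonmeasurable set, or any choice beyond $\DC$.

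We answer these three questions. Let $\Sat$ be the statement that every consistent theory in a countable language has a countably saturated model.
\begin{enumerate}
\item \emph{Saturation has no new consequences for analysis.} The principle $\Sat$ is conservative over $\ZF$, and over $\ZF+\DC$, for all sentences of higher-order arithmetic (Theorems~\ref{t:main} and~\ref{t:cons}). It is therefore compatible with the measurability of all sets of reals, and with the Axiom of Determinacy.
\item \emph{All external sets can be regular.} Relative to an inaccessible cardinal, $\ZF+\DC$ is consistent with the existence of a saturated model in which every subset of a hyperfinite set is Loeb measurable, with a measure that depends only on its cardinality (Theorem~\ref{t:loeb}).
\item \emph{Some choice is nonetheless needed.} The theory $\ZF+\DC$ does not prove $\Sat$. It does not even prove that some nonstandard model of arithmetic codes every set of natural numbers (Theorem~\ref{t:unprov}).
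\item \emph{Nonmeasurable sets come from choosing the codes.} Any function which selects a code for each set of natural numbers yields a nonmeasurable set (Theorem~\ref{t:measure}). Such a function, together with $\Sat$, still does not yield a free ultrafilter on $\N$ (Theorem~\ref{t:noultra}).
\end{enumerate}

The models in (1) satisfy Transfer for countably many standard parameters at a time, and further parameters can always be added in the course of an argument. By (4), in the presence of measurability one cannot even ask for all the reals to sit inside the hyperreals at once. Our setting is classical, and we do not propose a new realizability interpretation.

\subsection*{Outline}
We first recall the notion of saturation and the reasoning principles that it supports (Section~\ref{s:sat}). We then prepare a set of constants in a symmetric extension (Section~\ref{s:constants}) and build a generic model on it, which gives the conservativity theorem (Section~\ref{s:generic}). Section~\ref{s:loeb} deals with Loeb measure. The limitations are established in Section~\ref{s:limits}, and the separation from ultrafilters in Section~\ref{s:noultra}. Section~\ref{s:related} discusses earlier work and some open questions.

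\section{Saturation in a nutshell}\label{s:sat}

\subsection{Saturated models}
Unless stated otherwise we work in $\ZF$. For countable languages the completeness and compactness theorems need no choice. We shall use two of their consequences. First, a finitely satisfiable set of formulas over a countable structure is realized in a countable elementary extension. Second, given a partial elementary map between two countable structures, both embed elementarily in a third countable structure, in such a way that each point in the domain of the map is identified with its image.

\begin{defi}
Let $\M$ be a structure for a countable language. For $\bar a\in\M^n$ and $b\in\M^\N$, we write $\tp(\bar a,b)$ for the set of formulas $\varphi(\bar v,w_0,w_1,\dots)$ satisfied by $(\bar a,b)$, and we regard it as an element of $2^\N$.
\begin{enumerate}
\item $\M$ is \emph{countably saturated} if every finitely satisfiable set of formulas in one variable, with countably many parameters, is realized in $\M$.
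\item A set $Z\subseteq\M^n$ is \emph{countably determined} if $Z=\{\bar a:\tp(\bar a,b)\in S\}$ for some $b\in\M^\N$ and some $S\subseteq 2^\N$.
\end{enumerate}
\end{defi}

The second notion is due to Henson \cite{Hen79}. From now on, ``saturated'' means countably saturated. To obtain $\Sat$ it is enough to deal with a single theory.

\begin{lem}\label{l:one}
If $\alpha>\omega$ and $\Th(V_\alpha,\in)$ has a saturated model $\M$, then $\Sat$ holds.
\end{lem}
\begin{proof}
A consistent countable theory has a model $A$ whose universe is contained in $\N$. Code $A$ by a set $e\subseteq V_\omega$, so that its universe and each of its symbols are defined in $V_\alpha$ by formulas with the single parameter $e$. The type of $e$ is finitely satisfiable in $\M$, so it is realized by some $e'$. With the parameter $e'$, the same formulas define in $\M$ a structure elementarily equivalent to $A$. It is saturated because its formulas translate into formulas of $\M$.
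\end{proof}

\subsection{Nonstandard reasoning principles}
Fix a limit ordinal $\alpha>\omega$. We call a saturated model $\M$ of $\Th(V_\alpha,\in)$ a \emph{nonstandard universe}. Its elements are the \emph{internal} sets, and we identify each of them with its set of $\M$-members. We write ${}^*\N$ and ${}^*\R$ for the natural and the real numbers of $\M$, and identify $\N$ with an initial segment of ${}^*\N$. A limited element $r$ of ${}^*\R$ determines a cut in the rationals, hence a real number $\st(r)$.

\begin{defi}
A \emph{$*$-map} is a function $z\mapsto{}^*z$ from a countable subset of $V_\alpha$ to $\M$ which preserves all $\in$-formulas.
\end{defi}

\begin{prop}[$\ZF+\DC$]\label{p:principles}
Every nonstandard universe $\M$ satisfies the following.
\begin{enumerate}
\item \emph{Transfer.} The empty map is a $*$-map, and every $*$-map extends to any countable subset of $V_\alpha$ containing its domain.
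\item \emph{Idealization.} Let $R(x,y)$ be a formula with parameters in $\M$. If for each $n\in\N$ some $x$ satisfies $R(x,k)$ for all $k\le n$, then some $x$ satisfies $R(x,k)$ for all $k\in\N$.
\item \emph{Standardization.} Let $B$ be any set-theoretic property, with arbitrary internal or external parameters. Every $*$-map extends to a set $Y\subseteq\N$ such that $n\in{}^*Y\Leftrightarrow B(n)$ for all $n\in\N$.
\end{enumerate}
\end{prop}
\begin{proof}
Given a $*$-map and $z\in V_\alpha$, the image of the type of $z$ over the domain is finitely satisfiable in $\M$, and any realization can serve as ${}^*z$. Part 1 follows by iterating this with $\DC$. Part 2 is an instance of saturation. For part 3, apply part 1 to $Y=\{n\in\N:B(n)\}$.
\end{proof}

For instance, a function $f:\R\to\R$ is continuous at $r$ if and only if ${}^*\!f(y)\approx{}^*\!f({}^*r)$ for all $y\approx{}^*r$, for any $*$-map defined at $f$ and $r$. The usual proof applies unchanged.

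\section{A stock of constants}\label{s:constants}

We now state our main construction.

\begin{thm}\label{t:main}
Let $V$ be a countable model of $\ZF$, let $\alpha$ be an ordinal of $V$, and let $T\in V$ be a complete consistent theory in a countable language $\cL$. There is a model $\cN$ of $\ZF$ with $V_\alpha^{\cN}=V_\alpha^V$, which satisfies $\DC$ if $V$ does, and which contains a structure $\M$ such that, in $\cN$:
\begin{enumerate}
\item $\M$ is a saturated model of $T$;
\item for every $n$, every subset of $\M^n$ is countably determined.
\end{enumerate}
\end{thm}

The proof occupies this section and the next one. It uses only inner models, set forcing and symmetric extensions, so it applies to arbitrary countable models. As is customary, we write as if $V$ were transitive.

The model $\M$ will be a generic Henkin model on a set $C$ of constants. The choice of $C$ matters. If the constants were indexed by reals or by countable ordinals, the generic diagram would itself be a new set of small rank. We need constants which carry no such labels, and we have to add them over a choiceless model without disturbing either $V_\alpha$ or $\DC$.

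\subsection{Adding no small sets}
In $V$, fix a limit ordinal $\beta>\max(\alpha,\omega)$. If $\DC$ holds, take $\beta$ of uncountable cofinality. Put
\[X=V_\beta\qquad\text{and}\qquad W=L(X).\]
The set $X$ contains the reals and is closed under pairs and finite sequences. Under $\DC$ it also contains every $\omega$-sequence of its elements that belongs to $V$.

Let $G$ be generic over $W$ for the collapse $\mathrm{Col}(\omega,X)$, and let $U=W[G]$. This model is only used to select a suitable forcing. We have $U=L[a]$, where the real $a$ codes the membership relation along the generic enumeration of $X$. Let $H=\mathrm{HOD}^U$. Since the collapse is weakly homogeneous, every set of ordinals in $H$ belongs to $W$, and therefore $H\subseteq W$.

By Vop\v{e}nka's theorem \cite[Theorem 15.46]{Jec03}, a model of the form $L[a]$ is a set-generic extension of its own $\mathrm{HOD}$. So $U$ is an extension of $H$ by a poset $\mathbb B\in H$. Fix an infinite cardinal $\theta\geq|\mathbb B|$ of $H$ and let $\kappa=(\theta^+)^H$. Then $\kappa$ is regular in $U$.

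Let $\QQ$ be the poset, computed in $H$, of partial functions $\kappa\times\kappa\to2$ of size at most $\theta$. It belongs to $W$. Let $K$ be $\QQ$-generic over $W$.

\begin{lem}\label{l:dist}
Let $Y\in W$ have size at most $\theta$ in $U$. Every function from $Y$ to $W$ that lies in $W[K]$ lies in $W$. In particular, $W[K]$ has no new subsets of $X$, and every function $\theta\to\kappa$ in $W[K]$ is bounded.
\end{lem}
\begin{proof}
It suffices to show that any $Y$-indexed family in $W$ of dense open subsets of $\QQ$ has dense intersection. Density is absolute, so we may argue in $U$ and index the family by $\theta$. We follow the proof of Easton's lemma. Take in $H$ a sequence of $\mathbb B$-names $\dot D_i$, $i<\theta$, for the family, all forced to be dense open. For $i<\theta$ and $b\in\mathbb B$, the set
\[\{s\in\QQ:\text{some }b'\le b\text{ forces }s\in\dot D_i\}\]
is dense open. In $H$, descending sequences in $\QQ$ of length at most $\theta$ have lower bounds, so the intersection of these $\theta$ sets is dense. Each of its elements is forced to belong to every $\dot D_i$.

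The last assertions hold because $X$ is countable and $\kappa$ is regular in $U$.
\end{proof}

\subsection{The symmetric model}
For $i<\kappa$, let $c_i\subseteq\kappa$ be the $i$-th set added by $K$. These sets are distinct. We write
\[C=\{c_i:i<\kappa\},\qquad C_\gamma=\{c_i:i<\gamma\},\qquad \mathbf c\res\gamma=\langle c_i:i<\gamma\rangle.\]

The permutations of $\kappa$ that lie in $H$ act on $\QQ$ through the first coordinate. For $\gamma<\kappa$, let $\mathrm{fix}(\gamma)$ be the subgroup fixing $\gamma$ pointwise. As $\kappa$ is regular in $H$, these subgroups generate a normal filter. Let $\cN_0$ be the corresponding symmetric extension of $W$ \cite[Chapter 15]{Jec03}. It is a model of $\ZF$ with $W\subseteq\cN_0\subseteq W[K]$, and it contains $C$ and each $\mathbf c\res\gamma$. We say that $\gamma$ \emph{supports} a name if $\mathrm{fix}(\gamma)$ fixes it.

Call a subset of $C$ in $\cN_0$ \emph{small} if it injects into $\theta$ in $\cN_0$. Each $C_\gamma$ is small. By Lemma~\ref{l:dist}, each small set is contained in some $C_\gamma$. In particular, $C$ is not small.

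\begin{lem}\label{l:dc}
If $V$ satisfies $\DC$, then so does $\cN_0$.
\end{lem}
\begin{proof}
We first check $\DC$ in $W[K]$. Since $W=L(X)$, there is a surjection $\Phi:\mathrm{Ord}\times X\to W[K]$ definable with parameters in $W[K]$. Let $R$ be a relation on a set in which every point has an $R$-successor, and let $z_\emptyset$ be a point. For finite sequences $s$ from $X$, define recursively $z_{s^\frown y}=\Phi(\xi,y)$, where $\xi$ is least such that $z_s\,R\,\Phi(\xi,y)$, whenever such a $\xi$ exists. The sequences $s$ for which $z_s$ is defined form a tree without terminal nodes. This tree is a subset of $X$, so it lies in $W\subseteq V$. It has a branch in $V$. The branch belongs to $X$, and it gives an $R$-sequence in $W[K]$.

It remains to show that every $\omega$-sequence of elements of $\cN_0$ which lies in $W[K]$ lies in $\cN_0$. By countable choice in $W[K]$, pick hereditarily symmetric names for its terms. By Lemma~\ref{l:dist}, this sequence of names lies in $W$ and a single $\gamma<\kappa$ supports all of them. The canonical name for the sequence is then hereditarily symmetric.
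\end{proof}

The next lemma says that whatever is true of some constants is also true of a disjoint copy of them.

\begin{lem}[Duplication]\label{l:dup}
For every $z\in\cN_0$ there is $\gamma$ with $0<\gamma<\kappa$ and the following property. Suppose that $\gamma\le\delta<\kappa$, $w\in W$ and $\cN_0\models\varphi(z,w,\mathbf c\res\delta)$. Then there is an injection $\mathbf c':\delta\to C$ in $\cN_0$ such that
\[\mathbf c'\res\gamma=\mathbf c\res\gamma,\qquad \mathbf c'(i)\notin C_\delta\ \text{ for }\gamma\le i<\delta,\qquad \cN_0\models\varphi(z,w,\mathbf c').\]
\end{lem}
\begin{proof}
Let $\gamma>0$ support a hereditarily symmetric name for $z$, and let $s\in K$ force the given statement. Say that $\pi\in\mathrm{fix}(\gamma)$ is \emph{good} if $\pi(i)\ge\delta$ whenever $\gamma\le i<\delta$.

Let $s'\le s$. Take $\eta$ with $\delta\le\eta<\kappa$ and $\operatorname{dom}(s')\subseteq\eta\times\kappa$. Let $\pi$ exchange $\gamma+\xi$ with $\eta+\xi$ whenever $\gamma+\xi<\eta$, and fix all other ordinals. Then $\pi$ is good. The conditions $s'$ and $\pi s'$ agree on $\gamma\times\kappa$ and have disjoint domains elsewhere. So $s'\cup\pi s'$ extends both $s'$ and $\pi s$.

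By genericity, $\pi s\in K$ for some good $\pi$. Since $\pi$ fixes the names of $z$ and $w$, the symmetry lemma shows that $\mathbf c'=\langle c_{\pi(i)}:i<\delta\rangle$ is as required.
\end{proof}

\section{The generic model}\label{s:generic}

\subsection{Forcing with diagrams}
We work in $\cN_0$ and treat the elements of $C$ as new constant symbols.

\begin{defi}
A \emph{presentation} is a triple $(E,A,h)$, where $E\subseteq C$ is small, $A$ is a model of $T$ with universe contained in $\N$, and $h:E\to A$ is any function. Its \emph{diagram} is the set of $\cL(E)$-sentences
\[p=\{\varphi(\bar a):\bar a\in E^{<\omega},\ A\models\varphi(h(\bar a))\},\]
and we write $E_p=E$. Let $\PP$ be the set of all diagrams, ordered by reverse inclusion.
\end{defi}

Observe that a diagram may mention $\theta$ constants but names only countably many elements. We need $\theta$ constants in order to cover supports. The bound on the number of elements ensures that a type over a diagram is coded by a real.

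\begin{lem}\label{l:diag}
The following hold in $\cN_0$.
\begin{enumerate}
\item A diagram $p$ can be restricted to any subset of $E_p$ and extended to any small superset of $E_p$.
\item Let $\Sigma(v)$ be a set of $\cL(E_p)$-formulas such that $\exists v\bigwedge\Sigma_0$ belongs to $p$ for each finite $\Sigma_0\subseteq\Sigma$. Then some extension of $p$ contains $\Sigma(c)$ for some $c\in C$.
\item Let $\bar a\in E_p^n$ and $\bar d\in E_q^n$. Assume that $\varphi(\bar a)\in p\Leftrightarrow\varphi(\bar d)\in q$ for all $\cL(E_p\cap E_q)$-formulas $\varphi(\bar v)$. Then $p$ and $q$ have a common extension containing $a_i=d_i$ for all $i<n$.
\item If $\DC$ holds, then $\PP$ is $\sigma$-closed.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(E_p,A,h)$ and $(E_q,B,k)$ be presentations. For part 1, restrict $h$, or send all the new constants to one element of $A$.

For part 2, the image of $\Sigma$ under $h$ is finitely satisfiable in $A$. Realize it in a countable elementary extension, and send some $c\notin E_p$ to the realization.

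For part 3, the hypothesis says that $h(c)\mapsto k(c)$ for $c\in E_p\cap E_q$, together with $h(a_i)\mapsto k(d_i)$, is a partial elementary map. Amalgamate $A$ and $B$ over it. The maps induced by $h$ and $k$ then agree on $E_p\cap E_q$, and their union gives the required presentation.

For part 4, let $p$ be the union of an increasing sequence of diagrams, and let $E$ be its set of constants. By countable choice, $E$ is small, and the relation ``$(c=c')\in p$'' has countably many classes. As $E$ is well-orderable, we can pick a set $E'$ of representatives. The restriction of $p$ to $\cL(E')$ is a consistent theory in a countable language. A countable model of it yields a presentation of $p$.
\end{proof}

Let $g$ be $\PP$-generic over $\cN_0$, and put $\cN=\cN_0[g]$. By parts 1 and 2, $\bigcup g$ is a complete consistent $\cL(C)$-theory in which every existential statement has a witness in $C$. Let $\M$ be its canonical model, whose elements are the classes $[c]$ of constants under provable equality. Then
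\[\M\models\varphi([\bar a])\quad\Longleftrightarrow\quad\varphi(\bar a)\in\textstyle\bigcup g.\]

For $0<\gamma<\kappa$, the restriction $p_\gamma$ of $\bigcup g$ to $\cL(C_\gamma)$ is a diagram in $g$, by part 1. Since $C_\gamma$ is well-ordered in $\cN_0$, there is a sequence $\langle e_k:k\in\N\rangle\in\cN_0$ in $C_\gamma$ such that each constant of $C_\gamma$ is equal to some $e_k$ according to $p_\gamma$. We call $b=\langle[e_k]:k\in\N\rangle$ a \emph{basic sequence} for $\gamma$. Every finite subset of $\M$, and more generally every set $\{[c]:c\in C_\gamma\}$ enlarged by finitely many elements, lies in the range of a basic sequence.

\subsection{Determination by types}
The following proposition is the heart of the proof.

\begin{prop}\label{p:det}
Let $n\ge0$ and let $Z\in\cN$ be a subset of $X\times\M^n$. There are a basic sequence $b$ and a set $S\in W$ such that
\[Z=\{(y,\bar m)\in X\times\M^n:(y,\tp(\bar m,b))\in S\}.\]
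\end{prop}
\begin{proof}
Let $\tau\in\cN_0$ be a $\PP$-name for $Z$. For $y\in X$ and $\bar a\in C^n$, we write $q\Vdash Z(y,\bar a)$ when $q$ forces $(y,[\bar a])\in\tau$. Apply Lemma~\ref{l:dup} to $z=(\PP,\tau)$ to obtain $\gamma$. Let $b=\langle[e_k]\rangle$ be a basic sequence for $\gamma$. For $q\supseteq p_\gamma$ and $\bar a\in E_q^n$, put
\[\tp_q(\bar a)=\{\varphi:\varphi(\bar a,e_0,e_1,\dots)\in q\}.\]
Define, in $\cN_0$,
\[S=\{(y,\tp_q(\bar a)):\ y\in X,\ q\supseteq p_\gamma,\ \bar a\in E_q^n,\ q\Vdash Z(y,\bar a)\}.\]
This is a subset of $X$, so $S\in W$ by Lemma~\ref{l:dist}.

If $(y,[\bar a])\in Z$, then this is forced by some $q\in g$ with $q\supseteq p_\gamma$ and $\bar a\in E_q^n$. Hence $(y,\tp([\bar a],b))\in S$.

Conversely, assume that $(y,\tp([\bar d],b))\in S$, as witnessed by $q$ and $\bar a$. Suppose, towards a contradiction, that some $r\in g$ forces $\neg Z(y,\bar d)$. We may assume that $r\supseteq p_\gamma$ and $\bar d\in E_r^n$, so that $\tp_q(\bar a)=\tp_r(\bar d)$. Choose $\delta$ with $E_q\cup E_r\subseteq C_\delta$, and extend $q$ so that it has a presentation $(C_\delta,A,h)$.

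The structure $A$ is coded by a real, and $\tilde h=h\circ(\mathbf c\res\delta)$ is a function from $\delta$ to $\N$. By Lemma~\ref{l:dist}, both belong to $W$. Let $\bar\imath$ be the tuple of indices of $\bar a$. Consider the following property of an injection $\mathbf c':\delta\to C$:
\begin{center}
the diagram of $(\operatorname{ran}\mathbf c',A,\tilde h\circ\mathbf c'^{-1})$ belongs to $\PP$ and forces $Z(y,\mathbf c'(\bar\imath))$.
\end{center}
It is expressed in $\cN_0$ with the parameters $z$ and $(A,\tilde h,\bar\imath,y)\in W$, and it holds of $\mathbf c\res\delta$. Lemma~\ref{l:dup} therefore gives a copy $(q',\bar a')$ of $(q,\bar a)$ such that
\[q'\supseteq p_\gamma,\qquad E_{q'}\cap E_r=C_\gamma,\qquad\tp_{q'}(\bar a')=\tp_r(\bar d),\qquad q'\Vdash Z(y,\bar a').\]
Each constant of $C_\gamma$ is equal to some $e_k$ according to $p_\gamma$, so part 3 of Lemma~\ref{l:diag} applies to $q'$ and $r$. We obtain a common extension containing $\bar a'=\bar d$. It forces both $Z(y,\bar d)$ and its negation, which is absurd.
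\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:det} with $n=0$, every subset of $X$ in $\cN$ belongs to $W$. By induction on rank it follows that $V_\beta^\cN=X$. Applying the proposition to sets of the form $\{0\}\times Z$ gives part 2.

A $\sigma$-closed forcing over a model of $\ZF+\DC$ preserves $\DC$ and adds no $\omega$-sequences of ground model elements (see \cite{AK21}). So if $V$ satisfies $\DC$ then so does $\cN$, by Lemmas~\ref{l:dc} and~\ref{l:diag}.

It remains to prove saturation. First let $\Sigma(v)\in\cN$ be a finitely satisfiable set of formulas over a basic sequence $b=\langle[e_k]\rangle$ for $\gamma$. It is coded by a real, so the corresponding set of formulas in the constants $e_k$ belongs to $\cN_0$. The diagram $p_\gamma$ contains $\exists v\bigwedge\Sigma_0$ for each finite $\Sigma_0\subseteq\Sigma$. By part 2 of Lemma~\ref{l:diag} and genericity, $\Sigma$ is realized.

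Now let $f\in\cN$ be an arbitrary function from $\N$ to $\M$. Apply Proposition~\ref{p:det} to its graph to obtain $b$. For each $k$, the element $f(k)$ is the only one with its type over $b$. This type, together with the formula $v\neq f(k)$, is thus a set of formulas over a larger basic sequence which is not realized. By the previous paragraph it is not finitely satisfiable. Hence a single formula over $b$ defines $f(k)$. Replacing each $f(k)$ by its least such definition turns any set of formulas over $f$ into an equivalent set over $b$, and the previous paragraph applies again.
\end{proof}

\subsection{Conservativity}
By a \emph{sentence of higher-order arithmetic} we mean a sentence all of whose quantifiers are restricted to $V_{\omega+\omega}$. This covers statements about reals, sets of reals, functions between these, and so on.

\begin{thm}[Conservativity]\label{t:cons}
Let $\varphi$ be a sentence of higher-order arithmetic.
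\begin{enumerate}
\item If $\ZF+\Sat$ proves $\varphi$, then $\ZF$ proves $\varphi$.
\item If $\ZF+\DC+\Sat$ proves $\varphi$, then $\ZF+\DC$ proves $\varphi$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $V$ be a countable model of the base theory and of $\neg\varphi$. Apply Theorem~\ref{t:main} with $\alpha=\omega+\omega$ and $T=\Th(V_\alpha,\in)$. The model $\cN$ satisfies the base theory and $\neg\varphi$, and it satisfies $\Sat$ by Lemma~\ref{l:one}.
\end{proof}

\begin{cor}
If one of the following statements is consistent with $\ZF+\DC$, then it is consistent with $\ZF+\DC+\Sat$: there is no free ultrafilter on $\N$; all sets of reals have the Baire property; all sets of reals are Lebesgue measurable; the Axiom of Determinacy.
\end{cor}

\section{Loeb measure}\label{s:loeb}

In this section we assume $\DC$. Let $\Omega$ be a nonempty \emph{hyperfinite} set in a nonstandard universe $\M$, that is, a set which is finite in the sense of $\M$. For internal $D\subseteq\Omega$, put $\mu(D)=\st(|D|/|\Omega|)$. A set $Z\subseteq\Omega$ is \emph{Loeb measurable} if for each $\varepsilon>0$ there are internal sets $D\subseteq Z$ and $D'\subseteq\Omega\setminus Z$ with $\mu(D)+\mu(D')>1-\varepsilon$. In that case $\mu(Z)$ is the supremum of $\mu(D)$ over internal $D\subseteq Z$. By Loeb's theorem \cite{Loe75}, whose proof uses only saturation and countable choice, $\mu$ is a $\sigma$-additive measure on a $\sigma$-algebra.

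\begin{thm}\label{t:loeb}
If $\ZFC$ with an inaccessible cardinal is consistent, then so is $\ZF+\DC+\Sat$ together with the following statements. All sets of reals are Lebesgue measurable and have the Baire property, and there is a nonstandard universe in which, for every nonempty hyperfinite $\Omega$:
\begin{enumerate}
\item every subset of $\Omega$ is Loeb measurable;
\item if there is a bijection between two subsets of $\Omega$, then they have the same Loeb measure.
\end{enumerate}
\end{thm}
\begin{proof}
Let $V$ be Solovay's model \cite{Sol70} of $\ZF+\DC$, in which all sets of reals are measurable and have the Baire property. Apply Theorem~\ref{t:main} with $\alpha=\omega+\omega$ and $T=\Th(V_\alpha,\in)$. Both regularity properties pass to $\cN$, where we now work.

(1) Let $Z\subseteq\Omega$. Write $Z=t^{-1}[S]$, where $t:\Omega\to2^\N$ is given by $t(m)=\tp(m,b)$. Preimages of clopen sets under $t$ are internal. So $O\mapsto\mu(t^{-1}[O])$, for $O$ clopen, extends to a Borel probability measure $\rho$ on $2^\N$.

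The measure $\rho$ is the image of Lebesgue measure under a Borel map $\psi:[0,1]\to2^\N$, and $\psi^{-1}[S]$ is Lebesgue measurable. By Lusin's theorem, $\psi^{-1}[S]$ and its complement contain compact sets of total measure greater than $1-\varepsilon$ on which $\psi$ is continuous. Their images are compact sets $F\subseteq S$ and $F'\subseteq2^\N\setminus S$ with $\rho(F)+\rho(F')>1-\varepsilon$.

Write $F$ as a decreasing intersection of clopen sets $O_n$. The conditions $v\subseteq t^{-1}[O_n]$, for $n\in\N$, and $|v|\ge q|\Omega|$, for rational $q<\rho(F)$, are finitely satisfiable. Saturation gives an internal $D\subseteq t^{-1}[F]\subseteq Z$ with $\mu(D)\ge\rho(F)$. The same argument for $F'$ gives $D'$.

(2) Let $f:Z\to Z'$ be a bijection, and let its graph be determined by types over $b$. For $m\in Z$, the element $f(m)$ is the only one with its type over $(m,b)$. Likewise, $m$ is the only element with its type over $(f(m),b)$. By saturation, there is a formula $\varphi(u,v)$ over $b$ such that $f(m)$ is the only solution of $\varphi(m,v)$ and $m$ is the only solution of $\varphi(u,f(m))$. For a fixed $\varphi$, the pairs in $\Omega^2$ with these two properties form an internal partial injection.

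There are countably many formulas over $b$. So $Z$ splits into countably many pieces, on each of which $f$ agrees with an internal injection. The pieces and their images are measurable by (1), and internal injections preserve $\mu$. The result follows by $\sigma$-additivity.
\end{proof}

In this model the Loeb measure of an arbitrary set, internal or external, is thus a function of its cardinality in Cantor's sense.

\section{Limitations of the construction}\label{s:limits}

We now show that the extension of the universe in Theorem~\ref{t:main} cannot be dispensed with, and that the $*$-maps cannot be replaced by a global one. Both facts are already visible in first-order arithmetic.

\begin{defi}
Let $\M$ be a nonstandard model of $\PA$. An element of $\M$ \emph{codes} $x\in2^\N$ if its $n$-th binary digit is $x(n)$ for all $n\in\N$. We call $\M$ \emph{full} if every $x$ has a code. A \emph{coding function} is a map $F:2^\N\to\M$ such that $F(x)$ codes $x$ for all $x$.
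\end{defi}

Fullness is a weak form of Standardization: every set of standard numbers is the trace of an internal set. Saturated models are full. An ultrapower of $\N$ by a free ultrafilter on $\N$ has the coding function $x\mapsto[n\mapsto\sum_{i<n}x(i)2^i]$. Note that a general coding function is not required to preserve any structure.

Throughout this section we assume $\DC$, and $\nu$ is a fixed nonstandard element of $\M$. Given $F:2^\N\to\M$ and $a\in\M$, we write $x[a]$ for the $a$-th binary digit of $F(x)$. Digits, and elements of $2^\N$, are added modulo $2$.

\subsection{Measure}
By overspill, $x\mapsto x[a]$ is almost additive when $a$ is a sufficiently small nonstandard number. This lets us apply the linearity test of Blum, Luby and Rubinfeld \cite{BLR93}, with the Fourier analysis of \cite{BCHKS96}.

\begin{thm}\label{t:measure}
Assume that all sets of reals are Lebesgue measurable, and let $\M$ be a nonstandard model of $\PA$. There is no $F:2^\N\to\M$ such that $F(x)$ codes $x$ for almost all $x$.
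\end{thm}
\begin{proof}
Suppose there is one. All subsets of the finite powers of $2^\N$ are measurable for the coin-tossing measure. Let $\sigma$ be the shift, $(\sigma x)(i)=x(i+1)$, and let $\mathbf 1$ be the constant sequence. Let $\ell(x,y)$ be the largest $\ell\le\nu$ such that, for all $a<\ell$,
\begin{equation}\label{e:three}
(x+y)[a]=x[a]+y[a],\qquad(\sigma x)[a]=x[a+1],\qquad(x+\mathbf 1)[a]=x[a]+1.
\end{equation}
It exists by induction in $\M$, since \eqref{e:three} is a first-order condition on five values of $F$. It is nonstandard almost everywhere. Redefine it to be $\nu$ on the exceptional null set.

We claim that $\Pr(\ell<d)<1/10$ for some value $d$ of $\ell$. Otherwise, take $n$ independent pairs $(x,y)$. By Fubini's theorem, the first pair minimizes $\ell$ among them with probability at most $(9/10)^{n-1}$. By symmetry this probability is at least $1/n$, which is impossible for large $n$.

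Fix such a $d$, which is nonstandard. For $a<d$ put $f_a(x)=(-1)^{x[a]}$. For finite $S\subseteq\N$ let $\chi_S(x)=(-1)^{\sum_{i\in S}x(i)}$. We have
\[\sum_S\widehat{f_a}(S)^3=\mathbb E\big(f_a(x)f_a(y)f_a(x+y)\big)>\frac45\qquad\text{and}\qquad\sum_S\widehat{f_a}(S)^2=1.\]
So there is a unique $S_a$ with $\widehat{f_a}(S_a)>4/5$. This means that $f_a=\chi_{S_a}$ outside a set of measure less than $1/10$.

By the third identity in \eqref{e:three}, $\chi_{S_a}(x+\mathbf 1)=-\chi_{S_a}(x)$ outside a set of measure less than $3/10$. Hence $S_a\neq\emptyset$. By the second, if $a+1<d$, then $\chi_{S_a}(\sigma x)=\chi_{S_{a+1}}(x)$ outside a set of measure less than $3/10$. Distinct characters disagree with probability $1/2$, so $S_{a+1}=\{i+1:i\in S_a\}$. Thus
\[\max S_{d-1}>\max S_{d-2}>\max S_{d-3}>\cdots\]
is an infinite descending sequence of natural numbers, a contradiction.
\end{proof}

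\begin{cor}
If, in some nonstandard universe, there is a function $s:\R\to{}^*\R$ with $\st(s(r))=r$ for all $r$, then there is a nonmeasurable set of reals.
\end{cor}
\begin{proof}
For $x\in2^\N$, let $r_x\in[0,1]$ have base-$4$ digits $1+x(n)$. All its tails lie in $[1/3,2/3]$, so $s(r_x)$ has the same digits at standard places. Let $F(x)\in{}^*\N$ be the sum of $2^a$ over the $a<\nu$ for which the $a$-th digit of $s(r_x)$ is $2$. Then $F$ is a coding function, and Theorem~\ref{t:measure} applies.
\end{proof}

\subsection{Category}
To avoid an inaccessible cardinal in the independence proof, we need a version of Theorem~\ref{t:measure} for category. We state it for an abstract notion of smallness.

\begin{defi}\label{d:negl}
A \emph{notion of negligibility} consists of an ideal of subsets of $2^\N$ and an ideal of subsets of $2^\N\times2^\N$, whose members are called \emph{negligible}, such that:
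\begin{enumerate}
\item[(N1)] no nonempty open set is negligible;
\item[(N2)] every non-negligible set contains all but a negligible part of some nonempty open set;
\item[(N3)] preimages of negligible sets under continuous open maps are negligible;
\item[(N4)] for every total preorder $\preceq$ on a nonempty open set, some set $\{y:x\preceq y\}$ is not negligible.
\end{enumerate}
\end{defi}

\begin{prop}\label{p:cat}
Given a notion of negligibility and a nonstandard model $\M$ of $\PA$, there is no $F:2^\N\to\M$ such that $F(x)$ codes $x$ outside a negligible set.
\end{prop}
\begin{proof}
Suppose there is one. We write a.e.\ for ``outside a negligible set'' and $[u]$ for the cylinder of a finite string $u$. We use two observations about a nonempty open set $O$.

First, by (N1) and (N2), a two-valued function is a.e.\ constant on some basic open subset of $O$. Second, if $\ell:O\to\M$ is a.e.\ nonstandard, then there is a nonstandard $d$ such that $\ell\ge d$ a.e.\ on some basic open subset of $O$. To see this, set $\ell=\nu$ on the exceptional set, and apply (N4) and (N2) to the preorder induced by $\ell$.

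As in Theorem~\ref{t:measure}, we apply the second observation to the length up to which a digit identity holds. These lengths are a.e.\ nonstandard by (N3).

\smallskip\noindent\emph{Addition.} There are strings $u,v$ of the same length $k$, and a nonstandard $d_1$, such that a.e.\ on $[u]\times[v]$ we have $(x+y)[a]=x[a]+y[a]$ for all $a<d_1$. Fix $a<d_1$ and write $f(x)=x[a]$. Choose a string $t$ extending $u+v$, of length $n$, such that $f$ is a.e.\ constant on $[t]$.

Let $s$ be an extension of $u$ of length $n$. Then $s+t$ extends $v$, and $f(x)+f(y)$ is a.e.\ constant on $[s]\times[s+t]$. Take a cylinder $O\subseteq[s+t]$ on which $f$ is a.e.\ constant. On $[s]\times O$, the function $f(x)$ is then a.e.\ equal to a constant $e$. By (N1) and (N3), there is no subcylinder of $[s]$ on which $f\ne e$ a.e. By (N2), $f=e$ a.e.\ on $[s]$. Symmetrically, $f$ is a.e.\ constant on each cylinder of length $n$ inside $[v]$.

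For $z\in2^{n-k}$, let $g(z)$ and $g'(z)$ be the a.e.\ values of $f$ on $[u^\frown z]$ and $[v^\frown z]$. The sum $g(z)+g'(z')$ depends only on $z+z'$. Indeed, take a cylinder inside $[(u+v)^\frown(z+z')]$ on which $f$ is a.e.\ constant. Its preimage under addition meets $[u^\frown z]\times[v^\frown z']$ in a nonempty open set, so the constant is $g(z)+g'(z')$. It follows that $g(z+z')=g(z)+g(z')+g(0)$. Hence there are a digit $e_a$ and a finite set $S_a\subseteq[k,\infty)$, unique by (N1), such that
\begin{equation}\label{e:affine}
x[a]=e_a+\sum_{i\in S_a}x(i)\qquad\text{for a.e.\ }x\in[u].
\end{equation}

\smallskip\noindent\emph{Shift.} Let $\sigma$ delete the coordinate of index $k$. It is continuous and open, and maps $[u]$ to itself. There are a string $w$ extending $u$, of length $m$, and a nonstandard $d_2$, such that a.e.\ on $[w]$ we have $(\sigma x)[a]=x[a+1]$ for $k\le a<d_2$. Let $a$ be nonstandard with $a+1<\min(d_1,d_2)$. By \eqref{e:affine},
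\[e_a+\sum_{i\in S_a}x(i+1)=e_{a+1}+\sum_{i\in S_{a+1}}x(i)\]
a.e.\ on $[w]$, and hence everywhere on $[w]$ by continuity. So $\{i+1:i\in S_a\}$ and $S_{a+1}$ have the same elements in $[m,\infty)$.

\smallskip\noindent\emph{Complement.} Let $\tau$ flip all coordinates of index at least $m$. There is a nonstandard $d_3$ such that, a.e.\ on some cylinder inside $[u]$, we have $(\tau x)[a]=x[a]+1$ for $m\le a<d_3$. By \eqref{e:affine}, the set $S_a\cap[m,\infty)$ has odd size for every nonstandard $a<\min(d_1,d_3)$.

\smallskip
Let $d=\min(d_1,d_2,d_3)$. For nonstandard $a$ with $a+1<d$ we get $\max S_a\ge m$, and then $\max S_{a+1}=\max S_a+1$. Taking $a=d-2,d-3,\dots$ gives an infinite descending sequence of natural numbers.
\end{proof}

\begin{cor}
If some nonstandard model of $\PA$ has a coding function, then some set of reals does not have the Baire property.
\end{cor}
\begin{proof}
Otherwise the meager sets form a notion of negligibility. Only (N4) needs comment. The preorder and its converse cover a nonempty open square, so the preorder is not meager. By the Kuratowski--Ulam theorem it has a nonmeager section.
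\end{proof}

\subsection{Independence}\label{s:cohen}
Let $L[G]$ be the extension of $L$ by $\aleph_1$ Cohen reals, and let $\cR=L(\R)^{L[G]}$. This is a model of $\ZF+\DC$, with a definable surjection $\Phi:\mathrm{Ord}\times\R\to\cR$. We recall three standard facts, in which all reals are taken from $\cR$.
\begin{enumerate}
\item[(C1)] Every countable sequence of ordinals in $L[G]$ belongs to $L[r]$ for some real $r$.
\item[(C2)] For all reals $r,s$ there is a Cohen real $h$ over $L[r]$ with $s\in L[r,h]$.
\item[(C3)] Let $\varphi$ have parameters in $L[r]$, and let $x$ be a Cohen point over $L[r]$ in a finite power of $2^\N$. If $\cR\models\varphi(x)$, then $\cR\models\varphi(x')$ for all Cohen points $x'$ over $L[r]$ in some neighbourhood of $x$.
\end{enumerate}
The first follows from the countable chain condition. The other two hold because $L[G]$ is an extension of each $L[r]$ by $\aleph_1$ Cohen reals. In particular, by homogeneity, the truth of $\varphi(x)$ in $\cR$ is expressed by a fixed formula in $L[r,x]$, to which the forcing theorem applies.

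\begin{thm}\label{t:unprov}
In $\cR$ there is no full nonstandard model of $\PA$. Hence, if $\ZF$ is consistent, $\ZF+\DC$ does not prove $\Sat$.
\end{thm}
\begin{proof}
In $\cR$, call a set negligible if, for some real $r$, it contains no Cohen point over $L[r]$. These sets form ideals. Property (N1) follows from (C2). Property (N2) follows from (C3), since each set is definable from a real and an ordinal. Property (N3) holds because a continuous open map coded in $L[r]$ sends Cohen points over $L[r]$ to Cohen points over $L[r]$. For (N4), let $\preceq$ be definable from $r$ and an ordinal, and take mutually generic Cohen points $x,y$ over $L[r]$ in its domain. We may assume that $x\preceq y$. By (C3) over $L[r,x]$, the set $\{y':x\preceq y'\}$ is not negligible.

Suppose that $\M=\Phi(\xi_0,r)$ is a full nonstandard model. Let $\psi(x,z)$ say that there are an ordinal $\xi$ and a real $s\in L[r,x,z]$ such that $\Phi(\xi,s)$ is an element of $\M$ coding $x$. For each $x$, by (C2), $\psi(x,z)$ holds for some Cohen real $z$ over $L[r,x]$. It is invariant under finite changes of $z$, so by (C3) it holds for all such $z$.

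Now fix a Cohen real $z$ over $L[r]$. If $x$ is Cohen over $L[r,z]$, then $z$ is Cohen over $L[r,x]$, and so $\psi(x,z)$ holds. For these $x$ let $F(x)=\Phi(\xi,s)$, where $(\xi,s)$ is the least witness in the canonical well-ordering of $L[r,x,z]$. Let $F(x)=0$ for the other $x$. Then $F\in\cR$ contradicts Proposition~\ref{p:cat}.
\end{proof}

\section{Codes without ultrafilters}\label{s:noultra}

Coding functions yield the same irregular sets as ultrafilters do, so one might expect them to yield ultrafilters as well. This is not the case.

\begin{thm}\label{t:noultra}
If $\ZF$ is consistent, then so is $\ZF+\DC+\Sat$ together with the following statements. Some saturated model of true arithmetic has a coding function, and no finitely additive probability measure on $\mathcal P(\N)$ vanishes on all finite sets. In particular, there is no free ultrafilter on $\N$.
\end{thm}

We force over the model $\cR$ of Section~\ref{s:cohen}, identifying subsets of $\N$ with elements of $2^\N$. We need the following lemma about $\cR$.

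\begin{lem}\label{l:three}
Let $r$ be a real and let $u,v$ be strings of the same length. There are points $(a_i,h_i)\in[u]\times[v]$, for $i<3$, each Cohen over $L[r]$, such that for $i\neq j$ the set $a_i\cap a_j$ is finite and every real of $L[r,a_i,h_i]\cap L[r,a_j,h_j]$ lies in $L[r]$.
\end{lem}
\begin{proof}
Consider the countable poset of triples $(t_0,t_1,t_2)$, where each $t_i=(u_i,v_i)$ extends $(u,v)$, all six strings have the same length, and at each position beyond $u$ at most one $u_i$ takes the value $1$. By (C2), $\cR$ contains a generic filter for it over $L[r]$. Let $(a_i,h_i)$ be the resulting points. The sets $a_i\cap a_j$ are finite. Any extension of one $t_i$ can be completed to a condition by padding the others with zeros, so each $(a_i,h_i)$ is Cohen over $L[r]$.

Let $\rho_0,\rho_1\in L[r]$ be Cohen names for reals. Suppose that $(t_0,t_1,t_2)$ forces $\rho_0$ evaluated at $(a_0,h_0)$ to equal $\rho_1$ evaluated at $(a_1,h_1)$. Assume that two extensions of $t_0$, which we may take of the same length, force different values for some $\rho_0(n)$. Pad $t_1$ with zeros up to that length, and then extend it to decide $\rho_1(n)$. Take the extension of $t_0$ which disagrees with this decision, and pad it and $t_2$ with zeros. The result is a condition which forces the two reals to differ, a contradiction. So $t_0$ decides every $\rho_0(n)$, and the common real lies in $L[r]$. The other pairs of indices are symmetric.
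\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:noultra}]
In $\cR$, let $T=\Th(V_{\omega+1},\in)$. For a real $r$ with $T\in L[r]$, let $\cL_r$ be the language with $\in$ and constants $c_x,d_x$ for $x\in2^\N\cap L[r]$. The \emph{coding axioms} for $c_x$ say that $c_x$ is a natural number and, for each $n$, that its $n$-th binary digit is $x(n)$. A \emph{condition over $r$} is a complete consistent $\cL_r$-theory in $L[r]$ which contains $T$ and all the coding axioms. We force with all conditions, ordered by reverse inclusion.

Let $\Sigma\in L[r]$ be a consistent $\cL_r$-theory containing $T$ and the coding axioms for the constants that it mentions. Then $\Sigma$ extends to a condition over $r$. Indeed, finitely many of the remaining coding axioms can be satisfied by standard numbers, and $L[r]$ satisfies Choice.

The forcing is $\sigma$-closed. A condition over $r$ is determined by $r$ and an ordinal, so by (C1) a sequence of conditions lies in a single $L[r]$, where we can extend its union. Hence a generic extension $\cR[g]$ satisfies $\DC$ and has no new $\omega$-sequences of elements of $\cR$.

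Let $\Sigma(v)$ be a countable set of formulas, and let $p$ be a condition over $r$ containing $\exists v\bigwedge\Sigma_0$ for all finite $\Sigma_0\subseteq\Sigma$. For $x\notin L[r]$, the theory $p\cup\Sigma(d_x)$ is consistent. It extends to a condition over a real coding $r$, $x$ and $\Sigma$. Also, any countable set of constants is mentioned by a dense set of conditions. By genericity, $\bigcup g$ is a complete theory with witnesses, and its canonical model $\M$ is saturated. The natural numbers of $\M$ form a saturated model of true arithmetic with the coding function $x\mapsto[c_x]$. As no reals were added, Lemma~\ref{l:one} gives $\Sat$.

Finally, suppose that $p$ forces $\dot\mu$ to be a finitely additive probability measure on $\mathcal P(\N)$ vanishing on finite sets. After extending $p$, we may assume that it is a condition over $r$ and that $\dot\mu$ is definable in $\cR$ from parameters in $L[r]$. Let $a$ be Cohen over $L[r]$. Replacing $a$ by its complement if necessary, some extension of $p$ forces $\dot\mu(a)\ge1/2$. By (C2) there is a Cohen real $h$ over $L[r,a]$ such that
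\begin{center}
some condition $q\supseteq p$, over a real of $L[r,a,h]$, forces $\dot\mu(a)\ge1/2$.
\end{center}
By (C3), this holds for all Cohen points $(a,h)$ over $L[r]$ in some box $[u]\times[v]$. Take $(a_i,h_i)$ as in Lemma~\ref{l:three}, with corresponding conditions $q_i$.

The languages of any two of the $q_i$ intersect exactly in $\cL_r$, and each $q_i$ contains the complete $\cL_r$-theory $p$. We apply Robinson's joint consistency theorem twice, in a model $L[s]$ containing the three conditions. It shows that $q_0\cup q_1\cup q_2$ is consistent, so this union extends to a condition. That condition forces three sets with finite pairwise intersections to have measure at least $1/2$ each, which is impossible.
\end{proof}

\section{Related and future work}\label{s:related}

\subsection{Related work}
The closest conservativity results are those of Hrbacek and Katz \cite{HK21}. Their theories keep Transfer for all standard parameters and restrict Standardization. The nonstandard universe is not a set there, and external collections are not objects. We make the opposite trade: the model and all its external subsets are ordinary sets, and Transfer is used for countably many parameters at a time. A similar preference for saturation over a global embedding is found in Vop\v{e}nka's Alternative Set Theory \cite{Vop79}.

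Kanovei and Shelah \cite{KS04} construct a definable saturated extension of the reals in $\ZFC$. Herzberg, Kanovei, Katz and Lyubetsky \cite{HKKL18} obtain a definable proper extension from countable choice and a free ultrafilter with a well-orderable base. These models have global Transfer and so come with ultrafilters. Theorem~\ref{t:unprov} shows that no construction in $\ZF+\DC$ alone can give a saturated model of arithmetic, even if global Transfer is abandoned. This applies in particular to any substitute for the quotient considered in \cite{DM23} which would produce a full two-valued model.

Several of our tools have a history. The idea of moving a forcing condition by a symmetry and amalgamating it with another, in order to show that no sets of ordinals are added, goes back to Monro \cite{Mon73}; see also Karagila and Schlicht \cite{KS20}. A structure that already exists in a model of $\ZFC$ can be copied into a symmetric extension satisfying $\DC$ \cite{Kar19}. This does not suffice here, since by Theorem~\ref{t:unprov} the ground model may contain no saturated model to copy. The argument of Section~\ref{s:noultra} adapts the treatment of placid forcings by Larson and Zapletal \cite{LZ20}, with conditions living in the models $L[r]$ as in \cite{BCSWY18}. The covering of a countably determined function by internal ones, used in Theorem~\ref{t:loeb}, is familiar from the descriptive set theory of hyperfinite sets \cite{KKML89,HR93}.

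\subsection{Horizons}
Over $\ZF+\DC$, each of the following statements implies the next one: there is a free ultrafilter on $\N$; $\Sat$ holds and some nonstandard model of $\PA$ has a coding function; $\Sat$ holds. We have shown that neither implication reverses and that the last statement is not provable. We do not know whether the existence of a full model already implies $\Sat$.

A second question concerns computational content. Theorem~\ref{t:cons} turns a proof that uses saturated models into a proof in $\ZF+\DC$, to which classical realizability applies \cite{Kri03}. It would be interesting to find a direct interpretation. The generic diagram only grows, and it is consulted on countably many elements at a time. This suggests a monotone memory cell in the style of \cite{DM23} which stores a diagram in place of an integer.

\end{document}
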